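# GGE for all local observables near a hard wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the repulsive Lieb-Liniger gas in a large box with hard walls, at arbitrary coupling and density. We prove that the reduced density matrix of any fixed interval adjoining a wall has a thermodynamic limit determined by the rapidity distribution of the doubled system. This holds for every sequence of eigenstates whose limiting distribution has a finite fourteenth moment. We then treat the Newton's cradle quench, in which moving droplets are released into the box. We prove that their rapidity distributions add and that, for all but countably many couplings, the GGE gives the time average of every bounded observable at fixed distance from a wall.

*Introduction.* A one dimensional Bose gas can undergo thousands of collisions without thermalizing [2]. Its long time behavior is expected to follow a generalized Gibbs ensemble (GGE) [3], or equivalently a single representative eigenstate [4]. Goldstein and Andrei [1] extended this picture to hard walls. They argued that time averages are fixed by the even charges, and that far from the walls they agree with those of a doubled periodic system.

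Their saddle point argument assumes that local expectation values depend on an eigenstate only through its rapidity distribution. It also assumes that the quench selects a single distribution, and that degeneracies do not affect the time average.

For periodic systems the first assumption is supported by LeClair-Mussardo series, whose convergence is assumed [5], and by formulas for contact correlations [6]. With a boundary, there is a conjectured series of the same type [7], equilibrium results for the XXZ chain [8], and a solution of the quench at $c=\infty$ [9]. We know of no proof for the hard wall gas at finite coupling.

Here we prove the first assumption for all bounded observables at fixed distance from a wall, and the other two for the cradle quench. We do not prove the further claim of [1] that correlations far from the walls equal those of the periodic system.

*Time average.* If the spectrum is nondegenerate, with normalized eigenstates $|\lambda\rangle$, an initial state $\Psi_0$ gives
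$$\langle X\rangle_\infty\equiv\lim_{T\to\infty}\frac1T\int_0^T\langle X(t)\rangle\,dt=\sum_\lambda|\langle\lambda|\Psi_0\rangle|^2\langle\lambda|X|\lambda\rangle .\tag{1}$$
We show in the supplementary information that, for given $L$ and $N\ge5$, this is the case for all but countably many $c$.

*The system* is $H=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j)$, with $c>0$, for $N$ bosons on $[0,L]$ with Dirichlet conditions. Set
$$f(\lambda,\mu)=1+\frac{ic}{\lambda-\mu},\qquad\theta(\lambda)=2\arctan\frac\lambda c,\qquad K=\theta',$$
and $K^-(\lambda,\mu)=K(\lambda-\mu)-K(\lambda+\mu)$. In the sector $x_1<\dots<x_N$ the eigenfunctions are [10]
$$\Psi_\lambda=\sum_{\varepsilon_j=\pm}\prod_j\varepsilon_j\prod_{i<j}f(-k_i,k_j)\,\psi_k,\qquad \psi_k=\sum_P\prod_{i<j}f(k_{Pi},k_{Pj})\,e^{i\sum k_{Pj}x_j},$$
where $k_j=\varepsilon_j\lambda_j$. The positive rapidities solve $Z(\lambda_j)=2\pi I_j$, with distinct positive integers $I_j$ and
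$$Z(x)=2Lx+\chi_\lambda(x)-\theta(2x),\qquad\chi_\lambda(x)=\sum_k[\theta(x-\lambda_k)+\theta(x+\lambda_k)].\tag{2}$$
These functions form an orthogonal basis [11]. The rapidity distribution of the doubled system is
$$\rho_L=\frac1{2L}\sum_j(\delta_{\lambda_j}+\delta_{-\lambda_j}).$$
Convergence of measures will mean convergence against bounded continuous functions.

*Time average and GGE.* Our main result concerns individual eigenstates.

**Theorem 1.** Fix $c>0$ and $\ell>0$. Take any sequence of eigenstates with $L\to\infty$ and $\rho_L\to\rho$, where $\int\lambda^{14}d\rho<\infty$. Their reduced density matrices on $[0,\ell]$ converge in trace norm to a state $\omega_\rho$ that depends only on $c$, $\ell$ and $\rho$.

Nothing is assumed about the fine arrangement of the quantum numbers. The moment condition holds whenever the densities of the even charges used in [1] are finite.

Since the theorem covers every sequence, any mixture of eigenstates in which $\rho_L\to\rho$ in probability has the same limit. This includes the GGE in its microcanonical form, the uniform mixture of eigenstates with $\rho_L$ in a shrinking neighborhood of $\rho$. We therefore call $\omega_\rho$ the GGE at the wall.

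The proof starts from an exact formula. For $X$ acting on $[0,\ell]$,
$$\langle\lambda|X|\lambda\rangle=\frac{\mathcal N_X[\nu_L]}{\det(1-K^-\nu_L)},\qquad\nu_L=\sum_j\frac{\delta_{\lambda_j}}{Z'(\lambda_j)},\qquad\mathcal N_X[\nu]=\sum_n\frac1{n!}\int h_n\,d\nu^n,\tag{3}$$
with kernels $h_n$ independent of $N$ and $L$. This is a hard wall version of the finite volume expansions in [5].

We do not estimate this series term by term. Instead we show that many measures $\nu$ describe true quantum states, in models where the gas beyond $\ell$ is replaced by a chain of impurities. This bounds $\mathcal N_X$. The bound allows us to replace $\nu_L$ by successively coarser Gauss quadratures, with summable errors, until the number of nodes no longer grows with $L$.

*Example: Newton's cradle.* Place a fixed number of droplets in the box. Droplet $i$ has length $L_i$ and $N_i$ particles, with $L_i/L\to l_i>0$ and $N_i/L_i\to n_i>0$. The gaps between droplets, and between droplets and walls, tend to infinity. Each droplet is in its hard wall ground state multiplied by $\exp(iV_i\sum x_j/2)$. Let $\rho_i$ be the ground state rapidity density at particle density $n_i$.

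**Theorem 2.** For every $c>0$, under the weights $|\langle\lambda|\Psi_0\rangle|^2$, the measure $\rho_L$ converges in probability to
$$\rho(k)=\sum_i\frac{l_i}2\Big[\rho_i\big(k-\tfrac{V_i}2\big)+\rho_i\big(-k-\tfrac{V_i}2\big)\Big].\tag{4}$$
For a given sequence of sizes and all but countably many $c$, the time averaged density matrix of $[0,\ell]$ converges to $\omega_\rho$ in trace norm, for every $\ell$.

Formula (4) was obtained in [1] by matching mean values of charges. Theorem 2 shows that it holds with probability tending to one, and that it determines the full local state. The proof uses the charges $\sum_j\cos s\lambda_j$, which act exactly within a finite range. Charges of this kind were proposed for the GGE in [14].

*Conclusions.* Near a hard wall, the rapidity distribution determines all bounded local observables at any repulsive coupling, and the GGE gives the time averages of the cradle quench. Two cases remain open. One is an observable whose distance from the walls grows with $L$. The other is the BEC example of [1], whose $\lambda^{-4}$ tail violates our moment condition.

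# Supplementary information

The reduced density matrix commutes with particle number, so we take $X$ to be bounded and number conserving. We write
$$M(\lambda)=\prod_{j<k}|f(\lambda_j,\lambda_k)f(-\lambda_j,\lambda_k)|^2,\qquad\Phi_T(x)=e^{i(2\ell x+\chi_T(x))},\qquad\sigma(x)=e^{i\theta(2x)},$$
where $T$ is a set of rapidities. Both $\Phi_T$ and $\sigma$ are inner functions of the upper half plane.

## The exact formula

Integrals of plane waves over unbounded sectors are defined, at generic rapidities, by inserting $e^{-\epsilon\sum|x_j|}$ and letting $\epsilon\to0$. By Green's formula, two Dirichlet Bethe functions on a half line with different energies then have zero overlap. Gaudin's identity [10] reads
$$\Gamma(\mu|\lambda)\equiv\int_{0<x_1<\dots<x_n}\bar\psi_\mu\psi_\lambda=\frac{i^n\prod_{j,k}(\lambda_j-\mu_k+ic)}{\prod_{j<k}(\lambda_j-\lambda_k)(\mu_k-\mu_j)}\det\frac1{(\lambda_j-\mu_k)(\lambda_j-\mu_k+ic)}.$$
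Its only singularities are simple poles at $\lambda_k=\mu_j$, where
$$\Gamma_n\simeq\frac i{\lambda_k-\mu_j}\prod_{l\ne k}f(\lambda_l,\lambda_k)\prod_{l\ne j}f(\mu_j,\mu_l)\;\Gamma_{n-1}.\tag{5}$$

Given $\lambda,\mu,y\in\mathbb R^n$, put $\tau_j=y_j+\chi_\mu(\mu_j)-\chi_\lambda(\mu_j)$. Define $\Psi_{\mu,y}$ on the half line by multiplying each plane wave of $\Psi_\mu$ by $e^{-i\varepsilon_j\tau_j/2}$ whenever the coordinate carrying $\varepsilon_j\mu_j$ exceeds $\ell$. Let
$$D_n(\mu,\lambda,y)=\langle\Psi_{\mu,y}|X|\Psi_\lambda\rangle .$$
Splitting the particles between $[0,\ell]$ and $[\ell,\infty)$ shows that $D_n$ is meromorphic near real arguments. It has at most simple poles, at $\mu_j=\pm\lambda_k$, $\lambda_j=\pm\lambda_k$ and $\mu_j=\pm\mu_k$.

The amplitude of a rightmost particle, measured from $\ell$, is
$$a_j(k)=e^{ik\ell}\prod_{l\ne j}f(\lambda_l,k)f(-\lambda_l,k).$$
It satisfies $a_j(\pm\lambda_j)=m_je^{\pm i\vartheta_j/2}$. Here $m_j$ is real, $m_j^2=M(\lambda)/M(\lambda\setminus\lambda_j)$, and $\vartheta_j=2\ell\lambda_j+\chi_\lambda(\lambda_j)-\theta(2\lambda_j)$.

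At $\mu_j=\lambda_k$ we have $\vartheta_k(\lambda)-\vartheta_j(\mu)+\tau_j=y_j$. Summing (5) over the two directions of this particle therefore gives
$$D_n\simeq m_j(\mu)\,m_k(\lambda)\,\frac{2\sin(y_j/2)}{\mu_j-\lambda_k}\,D_{n-1},\tag{6}$$
with the other $y$'s unchanged. We define
$$h_n(\lambda)=D_n(\lambda,\lambda,0)/M(\lambda),$$
and write $h(T)$ for its value on a set $T$.

**Lemma 1.** The kernel $h_n$ is real analytic, symmetric, and even in each variable. It vanishes if two variables coincide or one is zero. Moreover
$$h(T)=\sum_{S\subset T}F(S)\det(-K^-)_{T\setminus S}.\tag{7}$$
As a function of one rapidity $\lambda$, with the others real, $F$ is meromorphic. Its nonreal poles are simple and lie at $\pm\lambda_k\pm ic$, and it grows at most like a power of $|\lambda|$ times $e^{2\ell|\mathrm{Im}\lambda|}$. For $X=1$, $F(S)=0$ unless $S$ is empty.

*Proof.* At $y=0$, $D_n$ is symmetric in each set of rapidities and odd in each variable. Symmetry removes the poles within each set, and (6) removes the others. So $D_n(\mu,\lambda,0)$ is holomorphic near $\mathbb R^{2n}$. The first assertions follow, because $1/M$ is real analytic and vanishes at coincidences.

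Fix distinct positive $\lambda_j$ and put $\xi_j=\mu_j-\lambda_j$. We claim that
$$\frac{D_n}{M(\lambda)}\prod_j\xi_j=\sum_{S\subset T}h(S)\prod_{j\in S}\xi_j\prod_{j\notin S}y_j+O(|\xi|+|y|)^{n+1}.\tag{8}$$
The left side is analytic near $\xi=y=0$. By (6) and induction, the Taylor polynomials of degree $n$ of the two sides agree on each hyperplane $\xi_j=0$. Their difference is thus a constant times $\prod\xi_j$, and setting $y=0$ shows that the constant vanishes.

Now take $\tau=0$, so that $y=K^-\xi+O(\xi^2)$. Let $F(T)$ be the coefficient of $\prod\xi_j$ in (8). Then
$$F(T)=\sum_Sh(S)\,\mathrm{per}(K^-)_{T\setminus S}.$$
MacMahon's identity, $\sum_S\mathrm{per}(A_S)\det(-A)_{T\setminus S}=0$ for $T\ne\emptyset$, inverts this to (7).

At $\tau=0$, $D_n$ is a finite sum of integrals of exponentials over $[0,\ell]$, multiplied by rational functions with only the poles listed above. Hence $MF$ has only real poles and the stated growth, and the nonreal poles of $F$ come from $1/M$. For $X=1$, $\tau=0$ and $n\ge1$, $D_n$ vanishes by orthogonality. ∎

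We next allow a more general system beyond $\ell$. Let $r(\lambda)$ be either $e^{i\lambda(L-\ell)}$ or a finite Blaschke product $\prod(\lambda-z)/(\lambda-\bar z)$. Korepin's scalar product formula [12] gives a Hilbert space $\mathcal H_r$ with Bethe vectors $\psi^r_k$, continuous in $k$, such that
$$\langle\psi^r_q|\psi^r_k\rangle=\sum\Gamma(q_A|k_A)\,\Gamma^-(q_B|k_B)\,f(k_A,k_B)f(q_B,q_A)\frac{r(k_B)}{r(q_B)}.\tag{9}$$
The sum is over splittings of $k$ and $q$ into parts of matching sizes. Functions of sets denote products, and $\Gamma^-$ is the overlap on the negative half line.

In the first case $\mathcal H_r$ is the Fock space of $[\ell,L]$. In the second it is a chain of $SU(1,1)$ sites, one for each zero $z$. Such a site has lowest weight $s=\mathrm{Im}\,z/c$ and Bethe vectors $\sqrt{(2s)_n\,n!\,c^n}\prod_j(k_j-\bar z)^{-1}|n\rangle$.

**Lemma 2.** Let $R(x)=r(x)/r(-x)$ and $e^{iZ}=R\,\Phi_T/\sigma$, where $T=\{\lambda_j\}$ consists of distinct positive numbers. Suppose $e^{iZ(\lambda_j)}=1$ and $w_j=1/Z'(\lambda_j)>0$. Then there is a vector $\Psi\in\mathrm{Fock}[0,\ell]\otimes\mathcal H_r$ such that, for all $X$,
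$$\langle\Psi|X|\Psi\rangle=\frac{M(\lambda)}{\prod w_j}\,\mathcal N_X\Big[\sum w_j\delta_{\lambda_j}\Big].$$

*Proof.* Close $\mathcal H_r$ with a Dirichlet wall by forming
$$\Omega_\mu=\sum_\varepsilon\prod_j\frac{\varepsilon_j}{r(k_j)}\prod_{i<j}f(k_i,-k_j)\,\psi^r_k,\qquad k_j=\varepsilon_j\mu_j .$$
Insert (9) into the overlap of two such vectors. The factors $r(k_B)$ and $r(q_B)$ cancel, and the factors linking $A$ to $B$ are even in each rapidity of $B$. The sum over the signs in $B$ is therefore an overlap of Dirichlet functions on the negative half line. It vanishes unless $B$ is empty. Thus the $\Omega$'s have the same overlaps as the functions on $[\ell,\infty)$ obtained by replacing $\psi^r_k$ with $\psi_k(x-\ell)$.

Choose $y_j=Z(\mu_j)-Z(\lambda_j)$. Then $C_j=a_j(k_j)e^{-i\varepsilon_j\tau_j/2}r(k_j)$, formed from $\mu$, is independent of $\varepsilon_j$. With the replacement just described,
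$$\Psi_{\mu,y}=\sum_S\Psi_{\mu\setminus\mu_S}\big|_{[0,\ell]}\otimes\Omega_{\mu_S}\,\frac{\prod_{j\in S}C_j}{M(\mu_S)} .$$
The right side is a vector of $\mathrm{Fock}[0,\ell]\otimes\mathcal H_r$, continuous in $\mu$. Let $\Psi$ be its value at $\mu=\lambda$. Since $y_j=\xi_j/w_j+O(\xi_j^2)$, letting $\xi\to0$ along a generic ray in (8) proves the formula. ∎

For the box, $\Psi=\Psi_\lambda$. By Lemma 1, $\mathcal N_1[\nu]=\det(1-K^-\nu)$, and (3) follows.

## Measures that describe quantum states

For an inner function $\Theta$, let $\mathcal K(\Theta)=H^2\ominus\Theta H^2$, with norm $\|\varphi\|^2=\int|\varphi|^2d\lambda/2\pi$. Its reproducing kernel is
$$k_\Theta(x,x')=\frac{i\,(1-\Theta(x)\overline{\Theta(x')})}{x-x'}.$$
Put $b_v(x)=(x-iv)/(x+iv)$.

**Lemma 3.** Let $\nu=\sum w_j\delta_{\lambda_j}$ be a positive measure with finite support $T\subset(0,\infty)$. Suppose that for all $v>0$ and all nonzero $\varphi\in\mathcal K(\Phi_Tb_v)$,
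$$\int\big(|\varphi(\lambda)|^2+|\varphi(-\lambda)|^2\big)\,d\nu<\|\varphi\|^2.\tag{10}$$
Then $|\mathcal N_X[\nu]|\le\|X\|\,e^{2\nu(\mathbb R)/c}$.

*Proof.* Let $n=|T|$ and $\Phi=\Phi_T$. Condition (10) is the matrix inequality $\mathrm{diag}(1/w)>k_{\Phi b_v}$ on the $2n$ points $\pm T$. The difference $k_{\Phi b_v}-k_\Phi$ is nonnegative and tends to zero as $v\to0$ or $\infty$. So the condition is open in $(\lambda,w)$, and by continuity we may assume the data are generic.

We seek $R$ with $R=\sigma/\Phi$ on $\pm T$, and with phase derivatives there such that $Z'=1/w$. Up to a diagonal unitary conjugation, the Pick matrix of this problem is
$$P=\mathrm{diag}(1/w)+k_\sigma-k_\Phi>0 .$$
Add the condition $R(0)=1$, with the derivative at $0$ chosen to make the bordered matrix nonnegative and singular. Its null vector is $(-P^{-1}p,1)$, where $p$ is the border. Generically no entry of this vector vanishes, as one sees by letting $w\to0$. The bordered matrix then dominates no nonzero nonnegative diagonal matrix.

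Sarason's theorem [13] states that such a problem has exactly one solution, a Blaschke product of degree at most the rank $2n$. Uniqueness gives $R(-x)=1/R(x)$.

Suppose $R(iv)=0$. Then $R/b_v$ has degree below $2n$, so its Pick matrix on $\pm T$ is singular. But that matrix is conjugate to $\mathrm{diag}(1/w)+k_\sigma-k_{\Phi b_v}>0$, a contradiction. The zeros of $R$ therefore come in distinct pairs $z,-\bar z$, and $R(x)=r(x)/r(-x)$ for a Blaschke product $r$.

Lemma 2 now gives $|\mathcal N_X|\le\|X\|\det(1-K^-\nu)$. The bound follows because $K^-$ is positive semidefinite with diagonal at most $2/c$. ∎

## Thermodynamic limit

We prove Theorem 1, taking $\|X\|\le1$. Constants $C$ depend only on $c$ and a bound on $N/L$. Constants $C_*$ may also depend on $\ell$ and on the cutoffs $\Lambda,\eta_0$ below. Throughout, $\Lambda$ is large and $L$ is large given the cutoffs.

Since $L\le Z'\le CL$, an interval of length $d$ contains at most $CdL+1$ rapidities. Also $\nu_L\to\nu_\infty=\rho/(1+K*\rho)$ on $(0,\infty)$. The density of $\nu_\infty$ is at most $1/2\pi$, because $2\pi/Z'$ is the local spacing of allowed rapidities.

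**Quadratures.** Choose an integer $\Lambda$ and $0<\eta_0<1$. Split $\nu_L=\nu^{\rm in}+\nu^{\rm out}$, where $\nu^{\rm in}$ is the part on $(\eta_0,\eta_0+\Lambda]$. Divide this interval into $\Lambda^3$ cells of length $\eta=\Lambda^{-2}$. Set
$$\gamma=1-\frac2\pi\arctan\frac{\Lambda+1}c,\qquad\kappa=\frac{\pi(1-\gamma/4)}\eta,\qquad g_0=\frac\gamma4,\qquad\delta=\frac{\gamma^2}{12}.$$
Note that $\gamma$ is of order $1/\Lambda$.

On a cell with center $\lambda_J$ use the coordinate $x=\sin\kappa(\lambda-\lambda_J)/\cos(\pi\gamma/8)$, which ranges over $[-1,1]$. Let $\nu^{(m)}$ be obtained by replacing $\nu^{\rm in}$ in each cell by its $m$-point Gauss quadrature in $x$. Cells with at most $m$ atoms are left unchanged. Then $\nu^{(m)}$ is positive, and it equals $\nu^{\rm in}$ at $m=m_L\equiv\lceil C\eta L\rceil$.

Pass from $\nu^{(m)}$ to $\nu^{(m-1)}$ by linear interpolation, one cell at a time. We say that a measure is *of level $m$* if it lies on this path, or is obtained from such a measure by deleting atoms. It has at most $m$ atoms per cell, except for one cell with at most $2m$.

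We need two estimates, both for $0<g\le g_0$.

(Q) Suppose $G$ is analytic and bounded by $A$ for $|\mathrm{Im}\lambda|\le g/\kappa$. Then its integrals against $\nu^{\rm in}$ and against any measure on the path differ by at most $Cg^{-1}Ae^{-2gm}$.

Indeed, $\cos(\pi\gamma/8)\cosh g<1$, so $\lambda(x)$ maps the Bernstein ellipse of parameter $e^g$ analytically into this strip. The quadratures are exact to degree $2m-3$, and Bernstein's approximation theorem gives (Q).

(B) Let $T$ be the support of a measure of level $m$, and let $U$ consist of at most $m$ real points. Then
$$|\Phi_T\Phi_U^2|^{-1}\le C_*e^{(2-\gamma)gm}\qquad\text{for }0\le\mathrm{Im}\lambda\le g/\kappa .$$

To see this, compare the sum over cells with an integral:
$$\chi_T'+2\chi_U'\le2\pi(1-\gamma)\,m/\eta+Cm .$$
Then use $-\log|e^{i\theta(x+iy)}|\le yK(x)(1+Cy)$ for small $y$, together with $(1-\gamma)/(1-\gamma/4)\le1-3\gamma/4$ and $\eta\ll\gamma$.

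The exponent in (B) is strictly smaller than the exponent in (Q). This is why no restriction on $c$ is needed.

**Step 1: the inequality (10).** Put $\beta=\Lambda^{-10}/C$. We claim that there is an $m_0$, independent of $L$, with the following property. If $m_0\le m\le m_L$, $\nu$ is of level $m$, and $|U|\le m$, then
$$\int\big(|\varphi(\lambda)|^2+|\varphi(-\lambda)|^2\big)d\nu\le(1+4\beta)\|\varphi\|^2\tag{11}$$
for all $v>0$ and $\varphi\in\mathcal K(\Theta)$, where $\Theta=\Phi_{T\cup U}b_v$.

Deleting atoms shrinks both the integral and the space, so we may take $\nu$ on the path. Let $v_0=\eta_0\sqrt\beta$. If $v<v_0$, multiply $\varphi$ by $(\lambda+iv)/(\lambda+iv_0)$. This puts $\varphi$ in the space with $v=v_0$ without increasing its norm, and it decreases the integral by at most a factor $1+\beta$. So assume $v\ge v_0$.

Let $G=\varphi\varphi^*$, where $\varphi^*(\lambda)=\overline{\varphi(\bar\lambda)}$. Both $\varphi$ and $\Theta\varphi^*$ lie in $\mathcal K(\Theta)$, with equal norms. Take $g=\min(g_0,\kappa v_0/2)$. The reproducing kernel gives $|G|\le C_*m\|\varphi\|^2/|\Theta|$ in the upper half of the strip, and the lower half follows by reflection. By (Q) and (B), replacing $\nu$ by $\nu^{\rm in}$ changes the integral in (11) by at most
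$$C_*me^{-\gamma gm}\|\varphi\|^2\le\beta\|\varphi\|^2 .$$

For $\nu^{\rm in}$ the integral is at most
$$\sum_{e^{iZ(x)}=1}\frac{G(x)}{Z'(x)}=\frac1{2\pi}\oint\frac{G\,d\lambda}{e^{iZ}-1},$$
where $Z$ is given by (2) and the contour runs along $\mathrm{Im}\lambda=\pm A/L$. Apart from at most $2m$ extra points, $T\cup U$ has no more points in any cell than the eigenstate has rapidities there. Hence $\chi'_{T\cup U}\le\chi'_\lambda+C\eta L$, which gives $|e^{iZ}/\Theta|\le e^{-A}$ on the upper line.

On that line write $(1-e^{iZ})^{-1}=1+e^{iZ}/(1-e^{iZ})$. The first term contributes $\|\varphi\|^2$. By Cauchy-Schwarz for $\varphi$ and $\Theta\varphi^*$, the second term and the lower line contribute at most $2\|\varphi\|^2/(e^A-1)$. Choosing $A$ large makes this at most $\beta\|\varphi\|^2$, and (11) follows.

**Step 2: a bound on derivatives.** For a set $U$ of $n$ real points define
$$V_U[\nu]=\sum_{S\subset T}h(U\cup S)\prod_{j\in S}w_j .$$
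This is the $n$th functional derivative of $\mathcal N_X$. We claim that for measures of level $m$, with $m_0\le m\le m_L$ and $n\le m$,
$$|V_U[\nu]|\le C(Bm)^ne^{\delta m},\qquad B=C\Lambda^{12}.\tag{12}$$

First let $U$ lie on the lattice $d\mathbb Z$, with $d=\eta/(Cm)$. By Lemma 1 we may assume its points are distinct and positive. Decompose $\varphi\in\mathcal K(\Theta)$ orthogonally as
$$\varphi=\varphi_0+a\,\Phi_{T\cup U}\frac{\sqrt{2v}}{\lambda+iv},\qquad\varphi_0\in\mathcal K(\Phi_{T\cup U}).$$
Then $\sum_{u\in d\mathbb Z\setminus0}|\varphi(u)|^2\le C\|\varphi\|^2/d$. For the second term this is comparison with an integral. For $\varphi_0$ it follows from subharmonicity on discs of radius $d/2$, since $|\Phi_{T\cup U}|^{-1}\le C$ at that height.

By (11), Lemma 3 therefore applies to $t\nu+\sum_{u\in U}r_u\delta_u$ whenever $0\le t\le1-6\beta$ and $0\le r_u\le\beta d/C$. Since $\mathcal N_X$ is affine in each $r_u$,
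$$|V_U[t\nu]|\le C(C/\beta d)^n .$$
This is a polynomial in $t$ of degree at most $(\Lambda^3+1)m$. By Chebyshev's inequality, extrapolating it to $t=1$ costs a factor $\exp(C\sqrt\beta\,\Lambda^3m)\le e^{\delta m}$. This fixes the constant in $\beta$ and proves (12) on the lattice.

Now regard $V_U$ as a function of one point $u$, and let $U'$ be the remaining points. By (7), $\Phi^2_{T\cup U'}\sigma V_U$ is holomorphic and polynomially bounded in the upper half plane. The same holds after reflection. Phragmén-Lindelöf and Cauchy's estimate give
$$|\partial_uV_U|\le(Cm/\eta)\sup_{u\in\mathbb R}|V_U| .$$
To ensure that the supremum is finite, first divide by a power of $1+\epsilon^2u^2$, and let $\epsilon\to0$ at the end. With the constant in $d$ chosen large, the supremum over $\mathbb R$ is at most twice the supremum over $d\mathbb Z$. Applying this to each variable proves (12).

**Step 3: lowering the level.** Let $n<m$. Since $h$ vanishes at coincidences, along a segment $\nu$ from $\nu_0$ to $\nu_1$ the derivative of $V_U[\nu]$ is
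$$\int V_{U\cup\lambda}[\nu]\,d(\nu_1-\nu_0)(\lambda).$$

In (7), double poles in $\lambda$ arise only from two-cycles of the determinant. Those associated with $T$ cancel in
$$W(\lambda)=V_{U\cup\lambda}[\nu]+\sum_kw_kK^-(\lambda,\lambda_k)^2\,V_U[\nu-w_k\delta_{\lambda_k}].$$
Thus $\Phi_T\Phi_U^2\sigma W$ is holomorphic and polynomially bounded in the upper half plane. By (12), it is bounded on the real line, and the added sum is bounded throughout the strip. Phragmén-Lindelöf and (B) give
$$|V_{U\cup\lambda}|\le C_*(Bm)^{n+1}e^{\delta m+(2-\gamma)g_0m}\qquad\text{for }|\mathrm{Im}\lambda|\le g_0/\kappa .$$
Since $\gamma g_0=3\delta$, applying (Q) to each segment yields
$$\big|V_U[\nu^{(m)}]-V_U[\nu^{(m-1)}]\big|\le C_*(Bm)^ne^{-\delta m}.\tag{13}$$

**Step 4: the limit.** Sum (13) from $m_L$ down to $\max(m_0,n+1)$, and use (12) there. This gives
$$\sup_U|V_U[\nu^{\rm in}]|\le C_*(C\Lambda^{14})^n\,n!\qquad(n<m_L).\tag{14}$$

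On each cell, $\nu_\infty$ either vanishes or has infinite support. So for fixed $m$ the quadrature $\nu^{(m)}$ converges as $L\to\infty$. Then $V_U[\nu^{(m)}]$ converges too, being a polynomial of bounded degree in $\nu^{(m)}$ with continuous kernels. Because (13) is summable uniformly in $L$, $V_U[\nu^{\rm in}]$ converges, locally uniformly in $U$.

Finally, expand in the remaining atoms:
$$\mathcal N_X[\nu_L]=\sum_n\frac1{n!}\int V_U[\nu^{\rm in}]\,d(\nu^{\rm out})^n(U).$$
The moment condition gives $\Lambda^{14}\rho(|\lambda|\ge\Lambda)\to0$. We can therefore choose $\Lambda$, and then $\eta_0$, so that $\nu^{\rm out}$ has fewer than $m_L$ atoms and $C\Lambda^{14}\nu^{\rm out}(\mathbb R)\le1/2$. By (14) the $n$th term is at most $C_*2^{-n}$. Each term converges, so the sum converges.

The denominator in (3) tends to the Fredholm determinant $\det(1-K^-\nu_\infty)$. This is positive, because $0\le K^-(\lambda,\mu)\le K(\lambda-\mu)$ for positive arguments, and because $\sup K*\nu_\infty<1$ for a finite measure of density at most $1/2\pi$.

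All estimates are uniform in $\|X\|\le1$. So is the continuity of the kernels, by analyticity and the uniform boundedness principle. The convergence is therefore in trace norm. Interleaving two sequences with the same $\rho$ shows that the limit depends only on $\rho$. ∎

## Charges of finite range

We now prove (4). The argument uses Gutkin's integral-reflection relation [15].

**Lemma 4.** Let $F$ be smooth on $\mathbb R^n$, with $(\partial_{j+1}-\partial_j-c)F$ odd under $x_j\leftrightarrow x_{j+1}$ for each $j$. For a bounded interval $J$, the $L^2$ norm of $F$ on $J^n$ is bounded by a constant, independent of $F$, times its norm on the ordered sector of $J^n$. If $J=-J$ and $F$ is also odd in $x_1$, the sector $0<x_1<\dots<x_n$ suffices.

*Proof.* Along the relative coordinate $r=x_{j+1}-x_j$ the hypothesis gives
$$F(r)-F(-r)=\frac c2\int_{-r}^rF .$$
Use the norm $\|e^{-A|x|^2}F\|_2$ on $J^n$. In this norm the integral has kernel $e^{-A(r^2-t^2)/2}$ for $|t|<|r|$, so by the Schur test its operator norm is $O(A^{-1/2})$. Any permutation of the variables, or signed permutation in the second case, therefore reproduces $\pm F$ up to a relative error $O(A^{-1/2})$. Sum over the sectors and take $A$ large. ∎

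Let $F$ be the analytic continuation, from the ordered sector, of a finite superposition of eigenfunctions. It satisfies the hypothesis of Lemma 4. On a ring, where the Bethe basis is also complete [16], the charge $E_s=\sum_je^{is\lambda_j}$ acts as
$$(E_sF)(x)=\sum_jF(x+se_j).$$
In the box, $\sum_j2\cos s\lambda_j$ acts as the sum of these expressions for $s$ and $-s$.

Suppose $J$ contains $x_j$ and $x_j\pm s$, and freeze the coordinates outside $J$. By Lemma 4, $F(x\pm se_j)$ is obtained from the wave function of the particles in $J$ by a bounded linear map. This map does not depend on the geometry outside $J$. By continuity the representation extends to all states.

Apply it to $\Psi_0$, once the gaps exceed $4|s|$. There are two cases.

- If $x_j$ is farther than $|s|$ from every droplet, take $J$ to be its gap, together with the mirror image if the gap adjoins a wall. The term vanishes, since $\Psi_0$ has no particle in a gap.
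- Otherwise, take $J$ to be the nearby droplet enlarged by $2|s|$ on each side.

The same terms arise if droplet $i$ is placed alone on a ring of length $L_i+5|s|$. Multiplication by $e^{iV\sum x_j/2}$ preserves the hypothesis of Lemma 4, so a boost only multiplies $E_s$ by $e^{iVs/2}$. Hence, exactly,
$$\Big(\sum_j2\cos s\lambda_j\Big)\Psi_0=\sum_i\Big(e^{iV_is/2}E^{(i)}_s+e^{-iV_is/2}E^{(i)}_{-s}\Big)\Psi_0,\tag{15}$$
where $E^{(i)}_{\pm s}$ acts on droplet $i$ on its ring, before the boost.

It remains to find the rapidities of one droplet on its ring. The hard wall and periodic ground state energies differ by $o(L)$ [10]. By Markov's inequality, the droplet is concentrated on ring eigenstates whose energy is within $o(L)$ of the minimum. By the Bethe equations, any limiting distribution $\tilde\rho$ of such states obeys
$$0\le\tilde\rho\le(1+K*\tilde\rho)/2\pi ,$$
and it has mass $n_i$.

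Let $e$ be the dressed energy at density $n_i$, and write $e_+=\max(e,0)$ and $e_-=\min(e,0)$. It solves $e=\lambda^2-\mu+K*e_-/2\pi$, and it is negative inside the Fermi sea and positive outside [12]. Then
$$\int(\lambda^2-\mu)\tilde\rho=\int e_+\tilde\rho+\int e_-\Big(\tilde\rho-\frac{K*\tilde\rho}{2\pi}\Big)\ge\int\frac{e_-}{2\pi}.$$
Equality holds only if $\tilde\rho$ solves the ground state equation, so $\tilde\rho=\rho_i$.

Thus $E_s^{(i)}/L_i$ acts on the droplet as the number $\int e^{is\lambda}\rho_i$, up to a vector of vanishing norm. By (15), the Fourier transform of $\rho_L$ converges in probability to that of (4), for each $s$. Lévy's continuity theorem gives the first assertion of Theorem 2.

The limit (4) has compact support. The second assertion therefore follows from Theorem 1 and (1), once the spectrum is known to be nondegenerate.

## Absence of degeneracies

The rapidities minimize the strictly convex function
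$$Y=L\sum\lambda_j^2-2\pi\sum I_j\lambda_j+\mathcal W(\lambda),\qquad\mathcal W=\sum_{j<k}\sum_\pm\int_0^{\lambda_j\pm\lambda_k}\theta .$$
The energy is $E_I=\partial_L\min Y$, which is analytic in $1/c\ge0$. It suffices to show that its Taylor series at $1/c=0$ determines the set $I$.

We have $\mathcal W=\sum_nt_nc^{1-2n}P_n$, where $t_n=(-1)^{n-1}/[n(2n-1)]$ and
$$P_n=\sum_{j<k}\sum_\pm(\lambda_j\pm\lambda_k)^{2n}=A_np_{2n}+\text{products of lower power sums}.$$
Here $p_{2n}=\sum\lambda_j^{2n}$ and $A_n=2N-2^{2n-1}$. With $k=\pi I/L$,
$$\min Y=-L|k|^2+\mathcal W(k)-\frac{|\nabla\mathcal W(k)|^2}{4L}+\cdots$$
A term of order $c^{-q}$ with $v$ factors of $\mathcal W$ equals $L^{-q-1}$ times a symmetric polynomial in the $I_j^2$, of degree $q+2-v$ in $I$.

Suppose $p_2(k),\dots,p_{2n-2}(k)$ are known. If $A_n\ne0$, the order $c^{1-2n}$ determines $p_{2n}(k)$.

If $A_n=0$, then $N=4^{n-1}$, so $N\ge5$ forces $n\ge3$. At order $c^{-2n}$ the coefficient of $p_{2n}$ is proportional to
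$$\sum_{a+b=n+1}ab\,t_at_bA_aA_b .$$
The terms with $2\le a,b\le n-1$ are nonzero and have the same sign, and the others vanish. So this order determines $p_{2n}(k)$.

The power sums $p_2,\dots,p_{2N}$ determine $I$. Two distinct levels therefore coincide for at most countably many $c$. Taking the union over all pairs of levels and over the sequence of sizes completes the proof of Theorem 2. ∎

## References

1. G. Goldstein and N. Andrei, arXiv:1505.02585.
2. T. Kinoshita, T. Wenger and D. S. Weiss, Nature **440**, 900 (2006).
3. M. Rigol, V. Dunjko, V. Yurovsky and M. Olshanii, Phys. Rev. Lett. **98**, 050405 (2007).
4. A. C. Cassidy, C. W. Clark and M. Rigol, Phys. Rev. Lett. **106**, 140405 (2011); J.-S. Caux and F. H. L. Essler, Phys. Rev. Lett. **110**, 257203 (2013).
5. A. LeClair and G. Mussardo, Nucl. Phys. B **552**, 624 (1999); B. Pozsgay and G. Takács, arXiv:0706.3605; B. Pozsgay, arXiv:1009.4662; G. Goldstein and N. Andrei, arXiv:1507.00077.
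6. B. Pozsgay, arXiv:1108.6224; A. Bastianello, L. Piroli and P. Calabrese, arXiv:1802.02115.
7. G. Takács, arXiv:0804.4096.
8. N. Kitanine et al., arXiv:0707.1995; K. K. Kozlowski and V. Terras, arXiv:2212.08824.
9. P. P. Mazza, M. Collura, M. Kormos and P. Calabrese, arXiv:1407.1037.
10. M. Gaudin, Phys. Rev. A **4**, 386 (1971); *The Bethe Wavefunction* (Cambridge, 2014).
11. J. F. van Diejen, arXiv:2612.35938.
12. V. E. Korepin, Commun. Math. Phys. **86**, 391 (1982); V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge, 1993).
13. D. Sarason, Integral Equations Operator Theory **30**, 231 (1998); J. Agler and N. J. Young, arXiv:0905.4759, Theorem 2.1.
14. F. H. L. Essler, G. Mussardo and M. Panfil, Phys. Rev. A **91**, 051602 (2015); T. Palmai and R. M. Konik, arXiv:1710.11289.
15. E. Gutkin, Duke Math. J. **49**, 1 (1982).
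16. T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).
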